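\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{PA}{Proposition A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ce}{C(\overline{\Omega})}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title{Linear parabolic equations of second order whose only Floquet bundle is the principal one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We are concerned with the linear nonautonomous parabolic equation
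\begin{equation*}
u_t=\diver(a(t,x)\nabla u)+a_0(t,x)u,\quad t\in\R,\ x\in\Omega,
\tag{E}
\end{equation*}
on a bounded Lipschitz domain $\Omega\subset\R^n$, subject to
\begin{equation*}
u(t,x)=0,\quad t\in\R,\ x\in\partial\Omega.
\tag{BC}
\end{equation*}
The coefficients are real, bounded and measurable, and the matrix $a$ is symmetric and uniformly positive definite. Such a problem has a globally positive solution $\varphi$, unique up to a factor. Our main result (Theorem~\ref{main}) is that nothing else need remain of Floquet theory. In \emph{every} domain of dimension $n\ge2$ the coefficients can be chosen so that
\begin{description}
\item{(a)} each solution is the sum of a multiple of $\varphi$ and a term that decays faster than any exponential as $t\to\infty$;
\item{(b)} the multiples of $\varphi$ are the only global solutions that grow at most exponentially as $t\to-\infty$.
\end{description}
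So only one Lyapunov exponent is finite, although the equation we construct is the heat equation outside a set of times of density zero. On a cube one can take $a=I$ if and only if $n\ge3$. One can in addition take $a_0$ uniformly real analytic in $x$ if and only if $n\ge4$ (Theorem~\ref{cube}). Among stationary random potentials on a cube with $n\ge3$, having a single finite exponent is generic (Theorem~\ref{generic}).

For $n=1$ and $a=1$, S.-N. Chow, K. Lu and J. Mallet-Paret~\cite{CLM} found, for each $l\ge1$, a global solution with $l-1$ zeros and exponential bounds. These solutions give a complete family of Floquet bundles. J. Mierczy\'nski~\cite{JM}, using~\cite{PT}, recovered the case $l=1$ in every dimension, for smooth domains and a time-dependent potential. His theorem was extended to rough coefficients and domains in \cite{HP,HPS,Hu}; see \cite{MS,BNR} for the resulting spectral theory. For $l\ge2$ eigenvalues may be multiple, but one might still hope for finite-dimensional bundles. They exist if the spectrum of the principal part has large gaps or if spatial averaging applies~\cite{MPS}. That all the relevant gaps can be closed in dimension four was observed in~\cite{MPSS}.

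Individual solutions that decay superexponentially were constructed by Miller~\cite{Mi} for H\"older coefficients, by Meshkov~\cite{Me} for complex potentials and by Rowan~\cite{Ro} for incompressible drifts. Closest to our result are the periodic examples of Eden, Zelik and Kalantarov~\cite{EZK} and of Kostianko and Zelik~\cite{KZ}, in which all solutions decay superexponentially. These are abstract equations or systems, where prescribed pairs of modes can be rotated into each other. A real scalar coefficient couples all modes at once, and the maximum principle protects one of them. We know of no earlier equation of the form (E) with only finitely many finite exponents.

Section~\ref{Basic} contains notation and an irreducibility lemma. In Section~\ref{Reversal} we show that, for every $k\ge2$, coefficients with bounds independent of $k$ can reverse the orientation of the first $k$ modes. The underlying change of sign is that of Herzberg and Longuet-Higgins~\cite{HL}; eigenvalue crossings were used for Schr\"odinger evolutions in \cite{BGRS,Tu}. Section~\ref{Changing} contains the main theorems. There we lower exponents by the exchange argument of Ma\~n\'e, Bochi and Viana~\cite{BV}, much as Bochi and Morris~\cite{BM} do for products of matrices. For other cocycles of compact operators see \cite{BC} and \cite{GQ}, from which we take the word ``collapse''. The Appendix treats low dimensions and smooth boundaries.

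\section{Basic properties of solutions}
\label{Basic}
Let $H$ be the real space $L^2(\Omega)$. For vectors $v$, $w$ of a Hilbert space, $v\otimes w$ is the operator $f\mapsto\ip{w}{f}v$. Solutions are understood in the weak sense, and $U(t,s)$, $t\ge s$, is the solution operator of (E)+(BC) on $H$. It is compact for $t>s$, and $\norm{U(t,s)}\le e^{R(t-s)}$ if $|a_0|\le R$. A solution is \emph{global} if it is defined for all $t\in\R$.

We identify the exterior power $\Lambda^kH$ with the antisymmetric functions in $L^2(\Omega^k)$, normalized so that
\[
\ip{f_1\wedge\dots\wedge f_k}{g_1\wedge\dots\wedge g_k}=\det(\ip{f_i}{g_j}).
\]
If $g$ is a compact operator with singular values $s_1(g)\ge s_2(g)\ge\cdots$, then $\norm{\Lambda^kg}=s_1(g)\cdots s_k(g)$.

Let $A$ be self-adjoint and bounded below, with compact resolvent. Its eigenvalues are written $\mu_1(A)\le\mu_2(A)\le\cdots$, and $\mu_j$ alone refers to the Dirichlet Laplacian $-\Delta$. We have $\Lambda^ke^{-tA}=e^{-t\mathbf A}$, where $\mathbf A$ is the sum of copies of $A$ acting in each of the $k$ variables. Likewise, $\mathbf W$ is multiplication by $W(x_1)+\dots+W(x_k)$.

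We say that $A$ has a \emph{gap at $k$} if $\mu_k(A)<\mu_{k+1}(A)$. In that case let $P$ be the projection onto the first $k$ eigenfunctions. Let $\alpha$ be their normalized exterior product, the \emph{ground vector}, which is determined up to sign. Then
\begin{equation}
\label{ground}
\lim_{t\to\infty}e^{t(\mu_1(A)+\dots+\mu_k(A))}\Lambda^ke^{-tA}=\alpha\otimes\alpha,
\qquad
\ip{\alpha}{(\Lambda^kh)\alpha}=\det(PhP).
\end{equation}
The limit is in norm, $h$ is any bounded operator, and the determinant is taken on the range of $P$. For the perturbation theory of eigenvalues and forms used below we refer to~\cite{Ka}.

We need the following result of H\'uska, Pol\'a\v cik and Safonov \cite[Theorem~2.6 and Section~5]{HPS}.
\begin{theorem}
\label{principal}
The problem (E)+(BC) has a positive global solution $\varphi$, and the adjoint problem has a positive global solution $\psi$. Each is unique up to a factor, and $\norm{\varphi(t)}+\norm{\psi(t)}\le Ce^{C|t|}$ for some $C$.
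\end{theorem}
The product $\ip{u(t)}{\psi(t)}$ is constant for every solution $u$, and we normalize $\ip{\varphi}{\psi}=1$. In particular, $\norm{\varphi(t)}\ge C^{-1}e^{-C|t|}$.

We say that (E)+(BC) \emph{collapses} if for every $s\in\R$
\begin{equation}
\label{collapse}
\lim_{t\to\infty}\frac1t\log\norm{\Lambda^2U(s+t,s)}
=\lim_{t\to\infty}\frac1t\log\norm{\Lambda^2U(s,s-t)}=-\infty.
\end{equation}

\begin{proposition}
\label{consequences}
If (E)+(BC) collapses, then {\em(a)} and {\em(b)} hold.
\end{proposition}
\begin{proof}
Let $u$ be a solution on $[s,\infty)$, and put $r=u-\ip{u}{\psi}\varphi$. The contraction $f\wedge g\mapsto\ip{f}{\psi}g-\ip{g}{\psi}f$ has norm $\norm{\psi}$ and takes $\varphi\wedge r$ to $r$. Hence
\[
\norm{r(t)}\le\norm{\psi(t)}\,\norm{\Lambda^2U(t,s)}\,\norm{\varphi(s)\wedge r(s)},
\]
which gives (a). If $u$ is global and grows at most exponentially at $-\infty$, then
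\[
\norm{u(s)\wedge\varphi(s)}\le\norm{\Lambda^2U(s,s-t)}\,\norm{u(s-t)}\,\norm{\varphi(s-t)}\to0
\quad(t\to\infty).
\]
So $u(s)=\ip{u}{\psi}\varphi(s)$ for every $s$, which gives (b).
\end{proof}

Our coefficients will be piecewise constant in time. Throughout, $\V$ denotes a dense subspace of $\Ce$ with a norm $\norm{\cdot}_\V\ge\norm{\cdot}_\infty$. For $R>0$ and $0<\delta<1$ we use two families of self-adjoint operators with Dirichlet conditions:
\begin{align*}
\F(\V,R)&=\{-\Delta-W:\ W\in\V,\ \norm{W}_\V<R\},\\
\F(\delta,R)&=\{-\diver(a(x)\nabla\,\cdot\,)-W:\ \delta I\le a\le2I,\ W\in\Ce,\ \norm{W}_\infty<R\}.
\end{align*}
The second family contains $\F(\Ce,R)$. The letter $\F$ stands for either.

A \emph{word} is a product
\[
g=e^{-t_mA_m}\cdots e^{-t_1A_1},\qquad A_i\in\F,\ t_i\ge0,
\]
considered together with its factorization. Its \emph{length} is $|g|=\sum t_i$. Its \emph{active length} $|g|_*$ is the sum of those $t_i$ for which $A_i\ne-\Delta$. A word is the solution operator of an equation (E) over an interval of length $|g|$. Products and adjoints of words are words.

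\begin{lemma}
\label{irreducible}
For nonzero $\xi,\eta\in\Lambda^kH$ there is a word $h$ with $\ip{\eta}{(\Lambda^kh)\xi}\ne0$.
\end{lemma}
\begin{proof}
Let $X$ be the closed span of the vectors $(\Lambda^kh)\xi$, and let $L=-\Delta$. For small $W\in\V$ the space $X$ is invariant under the self-adjoint semigroups generated by $\mathbf L$ and $\mathbf L-\mathbf W$. So the projection onto $X$ commutes with both generators, and hence with $\mathbf W$. By scaling and density this holds for all $W\in\Ce$.

The functions $W(x_1)+\dots+W(x_k)$ separate unordered $k$-tuples of points. By the Stone--Weierstrass theorem, $X$ is invariant under multiplication by every symmetric continuous function.

Suppose that $\eta\perp X$. Then $\xi'=e^{-\mathbf L}\xi\in X$ and $\eta'=e^{-\mathbf L}\eta\perp X$. The symmetric function $\xi'\eta'$ is therefore orthogonal to all symmetric continuous functions, so it vanishes. This is impossible, because $\xi'$ and $\eta'$ are nonzero and real analytic on the connected set $\Omega^k$.
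\end{proof}

\section{Reversal of orientation}
\label{Reversal}
Let $\Z_k$ be the norm closure of the set of operators $c\,\Lambda^kg$, where $c>0$ and $g$ is a word. It is closed under products. We say that $\F$ \emph{reverses} $k$ if
\[
-\alpha\otimes\alpha\in\Z_k\quad\text{for some unit vector }\alpha\in\Lambda^kH.
\]
The property passes to larger families. It never holds for $k=1$, since words preserve positivity. It will be used only through the next lemma.

\begin{lemma}
\label{zero}
If $\F$ reverses $k$, then for every unit vector $\xi\in\Lambda^kH$ there is a word $h$ with $\ip{\xi}{(\Lambda^kh)\xi}=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{irreducible} there is a word $h_1$ with $c=\ip{\alpha}{(\Lambda^kh_1)\xi}\ne0$. The operator $T=(\Lambda^kh_1^*)(-\alpha\otimes\alpha)(\Lambda^kh_1)$ belongs to $\Z_k$, and $\ip{\xi}{T\xi}=-c^2$. So $\ip{\xi}{(\Lambda^kh)\xi}<0$ for some word $h$. Multiply all the times in $h$ by $\sigma\in[0,1]$. The scalar product is continuous in $\sigma$ and equals $1$ at $\sigma=0$, so it has a zero.
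\end{proof}

\begin{lemma}
\label{loop}
\begin{description}
\item{\em(i)} If $A\in\F$ has a gap at $k$ and $\det(PhP)<0$ for some word $h$, then $\F$ reverses $k$.
\item{\em(ii)} Let $A_0,A_1,\dots,A_m=A_0$ have gaps at $k$, with ground vectors $\alpha_0,\alpha_1,\dots,\alpha_m=\alpha_0$. Suppose that $\prod_{j=1}^m\ip{\alpha_{j-1}}{\alpha_j}<0$. Then for large $t$ the operator $h=e^{-tA_{m-1}}\cdots e^{-tA_1}$ satisfies $\det(PhP)<0$, where $P$ is the projection associated with $A_0$.
\end{description}
\end{lemma}
\begin{proof}
By \eqref{ground}, $\Z_k$ contains $\alpha\otimes\alpha$. Hence it contains
\[
(\alpha\otimes\alpha)(\Lambda^kh)(\alpha\otimes\alpha)=\det(PhP)\,\alpha\otimes\alpha.
\]
This proves (i). In (ii), a positive multiple of $\det(PhP)$ tends to the given product as $t\to\infty$, again by \eqref{ground}.
\end{proof}

Any single index $k\ge2$ is reversed by exchanging two potential wells.

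\begin{proposition}
\label{wells}
Let $n\ge2$ and $k\ge2$. Then $\F(\V,R)$ reverses $k$ for all sufficiently large $R$.
\end{proposition}
\begin{proof}
Since $n\ge2$, there is a path $(p_1(\theta),\dots,p_k(\theta))$, $0\le\theta\le1$, of $k$-tuples of distinct points of $\Omega$ which exchanges $p_1$ and $p_2$ and returns the other points to their places. Choose $r$ so small that, for each $\theta$, the closed balls of radius $r$ about these points are disjoint and lie in $\Omega$. Let $K_\theta$ be their union.

Let $f_p$ be the normalized positive principal Dirichlet eigenfunction of the ball about $p$, extended by zero. The vector
\[
\alpha(\theta)=f_{p_1(\theta)}\wedge\dots\wedge f_{p_k(\theta)}
\]
is continuous in $\theta$, and $\alpha(1)=-\alpha(0)$. Take $0=\theta_0<\dots<\theta_m=1$ so that consecutive vectors $\alpha(\theta_j)$ have positive scalar products.

As $\lambda\to\infty$, the eigenvalues and spectral projections of $-\Delta+\lambda\dist(\cdot,K_\theta)$ converge to those of the Dirichlet Laplacian on the $k$ balls. This follows from monotone convergence of forms and compactness. The limit operator has a gap at $k$, with ground vector $\pm\alpha(\theta)$. So for large $\lambda$ the operators corresponding to $\theta_0,\dots,\theta_m$ satisfy the hypothesis of Lemma~\ref{loop}(ii). They still do after their finitely many potentials are approximated uniformly by elements of $\V$. Now apply Lemma~\ref{loop}(i).
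\end{proof}

The difficulty is to reverse all $k$ with the same bounds. For potentials we do this through multiple eigenvalues.

\begin{lemma}
\label{crossing}
If some $A\in\F(\V,R)$ has no gap at $k$, then $\F(\V,R)$ reverses $k$.
\end{lemma}
\begin{proof}
Let $E$ be the eigenspace of $A$ for $\mu_k(A)$. Let $k-j$ be the number of smaller eigenvalues, so that $0<j<\dim E$. The lowest eigenvalue $\mu$ of $\mathbf A$ has the eigenspace $G=\beta\wedge\Lambda^jE$, where $\beta$ is the exterior product of the first $k-j$ eigenfunctions. Let $\Pi$ be the projection onto $G$.

For $\gamma\in GL(E)$ let $\rho(\gamma)$ act as $\Lambda^j\gamma$ on $G\cong\Lambda^jE$ and as zero on $G^\perp$. The set of $\gamma$ for which both $\rho(\gamma)$ and $\rho(\gamma^{-1})$ lie in $\Z_k$ is a closed subgroup of $GL(E)$. Let $\mathfrak g$ be its Lie algebra. We claim that $\mathfrak g=\mathfrak{gl}(E)$.

For $V\in\V$ and small $\eps>0$ the operator $A-\eps V$ belongs to $\F(\V,R)$. First order perturbation theory gives, in norm,
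\[
e^{\mu/\eps}\Lambda^ke^{-(A-\eps V)/\eps}=e^{-(\mathbf A-\mu)/\eps+\mathbf V}\longrightarrow e^{\Pi\mathbf V\Pi}\,\Pi
\quad(\eps\downarrow0).
\]
The limit is a positive multiple of $\rho(e^{V_E})$, where $V_E$ is the compression to $E$ of multiplication by $V$. Hence $V_E\in\mathfrak g$. For $x\in\Omega$ let $e(x)\in E$ represent evaluation at $x$. Letting $V$ approximate a Dirac mass, we get $e(x)\otimes e(x)\in\mathfrak g$.

Let $F\subset E$ be maximal among the subspaces with $\mathfrak{gl}(F)\subset\mathfrak g$, where operators on $F$ are extended by zero to $F^\perp$. Then $F\ne\{0\}$. Suppose that $e(x)=v+w$ with nonzero $v\in F$ and $w\in F^\perp$. Bracketing $e(x)\otimes e(x)$ once and twice with the projection onto $F$ gives $v\otimes w\mp w\otimes v$. Thus $v\otimes w$ and $w\otimes v$ lie in $\mathfrak g$. Together with $\mathfrak{gl}(F)$ they generate $\mathfrak{gl}(F+\R w)$, contrary to maximality.

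So each $e(x)$ lies in $F$ or in $F^\perp$. This means that $fg\equiv0$ for $f\in F$ and $g\in F^\perp$. By unique continuation, a nonzero eigenfunction of $A$ cannot vanish on an open set. Hence $F=E$, and the claim follows.

Finally take an orthonormal basis $e_1,e_2,\dots$ of $E$. Let $\gamma_s$ multiply $e_1$ by $-s$, the vectors $e_2,\dots,e_j$ by $s$, the last basis vector by $-1$, and the others by $1$. For $s>0$ we have $\det\gamma_s>0$, so $\rho(\gamma_s)\in\Z_k$. As $s\to\infty$, the operator $s^{-j}\rho(\gamma_s)$ tends to $-\alpha\otimes\alpha$, where $\alpha=\beta\wedge e_1\wedge\dots\wedge e_j$.
\end{proof}

\begin{proposition}
\label{cube-reversal}
Let $\Omega=(0,\pi)^n$. Assume that either $n\ge3$ and $\V=\Ce$, or $n\ge4$ and $\cos2x_1\in\V$. Then there is $R$ such that $\F(\V,R)$ reverses every $k\ge2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{wells} and Lemma~\ref{crossing}, it suffices to close the gap at each large $k$ by a potential whose norm is bounded independently of $k$.

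By the three-square theorem, every positive integer congruent to $3$ modulo $8$ is a sum of three odd squares. Padding with ones, we find $p,q\in\N^n$, with positive coordinates, such that
\[
|p|^2\le\mu_k<|q|^2=|p|^2+8.
\]
We may permute the coordinates of $p$ and of $q$. If $n\ge4$ we may assume that one coordinate of $q$ equals $1$. Put
\[
A_s=-\Delta+20s\cos(2q_1x_1),\qquad0\le s\le1.
\]
Let $\nu_j(s)$ be the $j$th Dirichlet eigenvalue of $-d^2/dx^2+20s\cos(2q_1x)$ on $(0,\pi)$. Then $\lambda_p(s)=\nu_{p_1}(s)+p_2^2+\dots+p_n^2$ is an eigenvalue of $A_s$, continuous in $s$. The same is true of $\lambda_q(s)$.

If every $A_s$ had a gap at $k$, then by connectedness
\[
\lambda_p(s)\le\mu_k(A_s)<\mu_{k+1}(A_s)\le\lambda_q(s)\quad\text{for all }s.
\]
It is therefore enough to arrange that, as $k\to\infty$,
\begin{equation}
\label{shift}
\nu_{p_1}(1)=p_1^2+o(1),\qquad\nu_{q_1}(1)\le q_1^2-10+o(1).
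\end{equation}

If $n\ge4$, take $q_1=1$ and let $p_1$ be the largest coordinate of $p$. The first relation in \eqref{shift} is then the classical asymptotic formula for a fixed potential of mean zero. The second follows by testing with $\sin x$.

If $n\ge3$ and $\V=\Ce$, let $b=q_1$ be the largest coordinate of $q$ and $p_1$ the smallest of $p$. Then $p_1<b$, and $b\to\infty$. Use the orthonormal basis $e_j$ proportional to $\sin jx$, and write $L=-d^2/dx^2$. Multiplication by $20\cos2bx$ equals $-10\,e_b\otimes e_b+S$. Here $S$ is symmetric and has at most two nonzero entries in each row, each of modulus $10$. Moreover, $S_{ij}\ne0$ only if $j=i+2b$, or $j=|i-2b|$ with $i\ne b$. In both cases $|i^2-j^2|\ge4b$.

The antisymmetric matrix $Y$ with nonzero entries $Y_{ij}=S_{ij}/(j^2-i^2)$ thus satisfies $\norm{Y}\le5/b$ and $[L,Y]=-S$. Consequently
\[
e^{-Y}Le^Y=L-\int_0^1e^{-\sigma Y}Se^{\sigma Y}\,d\sigma=L-S+O(1/b),
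\]
and
\[
e^{-Y}(L+20\cos2bx)e^Y=L-10\,e_b\otimes e_b+O(1/b),
\]
with errors in the operator norm. For large $b$ the diagonal entries on the right are increasing, and \eqref{shift} follows from the min-max principle.
\end{proof}

In a general domain we have no such information on the eigenvalues. Instead, we reverse the orientation inside a small, nearly insulated cavity, whose size is tuned to $k$.

Let $n\ge2$ and $D=(0,\pi)^2\times(0,1)^{n-2}$. Let $c_\theta=I+\tau S_\theta$, where $S_\theta$ acts on the first two coordinates by
\[
\begin{pmatrix}\cos\theta&\sin\theta\\\sin\theta&-\cos\theta\end{pmatrix}
\]
and annihilates the others. Let $N_\theta$ be the operator on $L^2(D)$ defined by the form $\int_Dc_\theta\nabla v\cdot\nabla v$ on $H^1(D)$. For $0<\tau<1/2$ the first three eigenvalues of $N_0$ are $0$, $1-\tau$ and $1+\tau$. Let $Q$ be the projection onto the first two eigenfunctions of $N_0$.

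\begin{lemma}
\label{model}
For small $\tau$ there is a product $h_D=e^{-tN_{\theta_m}}\cdots e^{-tN_{\theta_1}}$ with $\det(Qh_DQ)<0$.
\end{lemma}
\begin{proof}
The Neumann Laplacian on $D$ has the double eigenvalue $1$, with eigenfunctions $\cos y_1$ and $\cos y_2$. In the corresponding orthonormal basis, the form $\int_DS_\theta\nabla v\cdot\nabla v$ has the matrix
\[
\begin{pmatrix}\cos\theta&\kappa\sin\theta\\\kappa\sin\theta&-\cos\theta\end{pmatrix},
\qquad\kappa=8/\pi^2.
\]
Its eigenvalues are distinct. Its lower eigenvector turns through the angle $\pi$ as $\theta$ runs over $[0,2\pi]$. Hence, for small $\tau$, the second eigenvalue of $N_\theta$ is simple for all $\theta$. A continuous choice of its normalized eigenfunction satisfies $f_{2\pi}=-f_0$. The first eigenfunction is constant. Apply Lemma~\ref{loop}(ii) with $k=2$ to a fine partition of $[0,2\pi]$.
\end{proof}

Fix such $\tau$ and $h_D$, and put $T=mt$. Let $D'$ be the set of points at distance less than $1$ from $D$. We assume that $0\in\Omega$, and take $\eps_0$ such that $\overline{D'}\subset\Omega/\eps$ for $0<\eps\le\eps_0$.

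Let $A_\theta$ be the Dirichlet operator on $\Omega/\eps$ whose coefficient matrix is $c_\theta$ in $D$, $\delta I$ in $D'\setminus D$, and $I$ elsewhere. Let $B$ be the Dirichlet operator on $(\Omega/\eps)\setminus\overline D$ with the same coefficients. It does not depend on $\theta$. Below, $\approx$ means that the norm of the difference tends to zero with $\delta$, uniformly in $\Omega$, $\eps$, $\theta$ and $k$.

\begin{lemma}
\label{decoupling}
$(A_\theta+1)^{-1}\approx(N_\theta\oplus B+1)^{-1}$.
\end{lemma}
\begin{proof}
Let $q$ and $q'$ be the forms of $A_\theta+1$ and $N_\theta\oplus B+1$. Extend $v\in H^1(D)$ boundedly to $H^1(\R^n)$. Multiply the extension by a cutoff that equals $1$ on $D$, vanishes at distance $\delta^{1/4}$ from $D$, and has gradient $O(\delta^{-1/4})$. Call the result $\mathcal Ev$. By the Sobolev and H\"older inequalities,
\[
\int_{D'\setminus D}\bigl(\delta|\nabla\mathcal Ev|^2+|\mathcal Ev|^2\bigr)\le\eta^2q'((v,0)),
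\]
where $\eta$ depends only on $n$ and $\delta$ and tends to zero with $\delta$.

The map $J(v,w)=\mathcal Ev+w$ is a bijection from the domain of $q'$ onto that of $q$. For $\eta\le1/4$ it satisfies
\[
\norm{Jz-z}\le\eta\,q'(z)^{1/2},\qquad
|q(Jz,Jz')-q'(z,z')|\le3\eta\,q'(z)^{1/2}q'(z')^{1/2}.
\]
Given $f$ with $\norm f=1$, write $Jz=(A_\theta+1)^{-1}f$ and $z_0=(N_\theta\oplus B+1)^{-1}f$. Then $q'(z)\le4q(Jz)\le4$, and
\[
q'(z-z_0,z')=q'(z,z')-q(Jz,Jz')+\ip{f}{Jz'-z'}.
\]
Taking $z'=z-z_0$ gives $q'(z-z_0)^{1/2}\le7\eta$. Hence $\norm{Jz-z_0}\le9\eta$.
\end{proof}

\begin{proposition}
\label{general-reversal}
Let $n\ge2$. There is $\delta>0$, depending only on $n$, such that for every $\Omega$ and some $R$ the family $\F(\delta,R)$ reverses every $k\ge2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{wells} it suffices to treat the $k$ with $\delta\eps_0^2\mu_k>1$. The substitution $x=\eps y$ identifies $A_\theta$ with $\eps^2$ times a member of $\F(\delta,R)$, so we may work on $\Omega/\eps$.

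The eigenvalue $\mu_k(A_0)$ lies between $\delta\eps^2\mu_k$ and $2\eps^2\mu_k$. It is continuous in $\eps$, since in the variable $x$ the coefficients converge boundedly almost everywhere when $\eps$ converges. Choose $\eps$ so that $\mu_k(A_0)=1$.

There is an arbitrarily small continuous $V$ such that $A=A_0-V$ has a gap at $k$. Indeed, the compression of $V$ to a multiple eigenspace cannot be scalar for all $V$, for then two orthonormal eigenfunctions would satisfy $f^2=g^2$ and $fg=0$. So the multiplicity can be lowered in finitely many small steps. We take $\norm V_\infty\le\min\{\delta,\tau/2\}$, and so small that $A\ge0$ and $A$ corresponds to a member of the family. Let $P$ be the projection onto the first $k$ eigenfunctions of $A$.

By Lemma~\ref{decoupling} and polynomial approximation in the resolvent,
\begin{equation}
\label{calculus}
\chi(A_\theta)\approx\chi(N_\theta)\oplus\chi(B),\qquad\chi(A)\approx\chi(N_0)\oplus\chi(B)
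\end{equation}
for each fixed continuous $\chi$ on $[0,\infty)$ that vanishes at infinity. Let $\iota$ be extension by zero from $D$, and let $h=e^{-tA_{\theta_m}}\cdots e^{-tA_{\theta_1}}$. The parts containing $B$ cancel in the following difference, so
\begin{equation}
\label{difference}
h-e^{-TA}\approx\iota\,(h_D-e^{-TN_0})\,\iota^*.
\end{equation}

Next we show that
\begin{equation}
\label{projection}
P\iota\approx\iota Q,\qquad e^{TA}P\iota\approx\iota\,e^{TN_0}Q.
\end{equation}
Let $\rho(s)$ be $1$ or $e^{Ts}$. Let $\chi$ be continuous, equal to $1$ on $[0,1-3\tau/4]$ and to $0$ on $[1-\tau/2,\infty)$. Since $|\mu_k(A)-1|\le\tau/2$, we have
\[
\rho(A)P=(\rho\chi)(A)+r(A),
\]
where $r$ is uniformly bounded and supported in $[1-3\tau/4,1+\tau/2]$. Take a continuous $\chi_1$ equal to $1$ on this interval and supported in $(1-\tau,1+\tau)$. Then $\chi_1(N_0)=0$, so \eqref{calculus} gives $r(A)\iota=r(A)\chi_1(A)\iota\approx0$. Also $(\rho\chi)(A)\iota\approx\iota\,\rho(N_0)Q$. This proves \eqref{projection}.

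From \eqref{difference} and \eqref{projection} we obtain
\[
M:=1+e^{TA}P(h-e^{-TA})P\ \approx\ 1+\iota\,e^{TN_0}Q(h_D-e^{-TN_0})Q\,\iota^*=:M_0.
\]
Both operators differ from the identity by an operator of finite rank. The operator $M_0$ acts as the fixed matrix $e^{TN_0}Qh_DQ$ on a plane and as the identity on its orthogonal complement. So $\det M_0<0$, and $\norm{M_0^{-1}}$ depends only on $n$.

For $\delta$ small in terms of $n$, the segment from $M_0$ to $M$ consists of invertible operators. Hence $\det M<0$. But $\det M$ is a positive multiple of $\det(PhP)$, and Lemma~\ref{loop}(i) applies.
\end{proof}

\section{Sign-changing solutions}
\label{Changing}
We now use reversal to average the exponents numbered $2,\dots,K+1$.

\begin{proposition}
\label{lowering}
Suppose that $\F$ reverses every $k$ with $2\le k\le K$. For each $\eps>0$ there is a word $g$ with $|g|>0$ and $|g|_*\le\eps|g|$ such that
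\[
\frac1{|g|}\log\norm{\Lambda^2g}\le-\mu_1-\frac{\mu_2+\dots+\mu_{K+1}}K+\eps.
\]
\end{proposition}
\begin{proof}
Call $\ell\in\R^{K+1}$ \emph{attainable} if for every $\eps>0$ there is a word $g$ with
\begin{equation}
\label{attain}
|g|>0,\qquad|g|_*\le\eps|g|,\qquad\norm{\Lambda^jg}\le e^{(\ell_j+\eps)|g|}\quad(1\le j\le K+1).
\end{equation}
The attainable vectors form a closed set. The word $e^{\Delta}$ shows that the vector with coordinates $\ell_j=-(\mu_1+\dots+\mu_j)$ is attainable.

We claim that, for $2\le k\le K$, an attainable vector stays attainable when $\ell_k$ is replaced by $(\ell_{k-1}+\ell_{k+1})/2$.

Let $g$ satisfy \eqref{attain}. So does $g^*g$, and we may therefore assume that $g$ is self-adjoint and nonnegative. Let $s_1\ge s_2\ge\cdots$ be its eigenvalues, and let $\xi$ be the exterior product of $k$ orthonormal eigenvectors for $s_1,\dots,s_k$. Put
\[
b=s_1\cdots s_k,\qquad c=s_1\cdots s_{k-1}s_{k+1}\le b.
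\]
Then $\Lambda^k(g^m)=b^m\,\xi\otimes\xi+G_m$ with $\norm{G_m}=c^m$.

By Lemma~\ref{zero} there is a word $h$ with $\ip{\xi}{(\Lambda^kh)\xi}=0$. It does not depend on $m$. When $\Lambda^k(g^mhg^m)$ is expanded, the term of order $b^{2m}$ vanishes. Hence
\[
\norm{\Lambda^k(g^mhg^m)}\le3\norm{\Lambda^kh}(bc)^m
=3\norm{\Lambda^kh}\bigl(\norm{\Lambda^{k-1}g}\,\norm{\Lambda^{k+1}g}\bigr)^m.
\]
For the other indices, $\norm{\Lambda^j(g^mhg^m)}\le\norm{\Lambda^jh}\,\norm{\Lambda^jg}^{2m}$. The word $g^mhg^m$ has length $2m|g|+|h|$ and active length $2m|g|_*+|h|_*$. For large $m$ it thus satisfies \eqref{attain} for the new vector, with $2\eps$ in place of $\eps$. This proves the claim.

Let $\ell^*$ depend affinely on the index, with $\ell^*_1=\ell_1$ and $\ell^*_{K+1}=\ell_{K+1}$. Applying the claim for $k=2,\dots,K$ in turn multiplies $\max_j|\ell_j-\ell_j^*|$ by at most $1-2^{1-K}$. Repeating this, we see that $\ell^*$ is attainable. Its second coordinate is the required one.
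\end{proof}

\begin{proposition}
\label{concatenation}
If $\F$ reverses every $k\ge2$, there is a collapsing equation $u_t=-A(t)u$ with $A(t)\in\F$ piecewise constant. It can be chosen so that $A(t)=-\Delta$ outside a set of times of density zero.
\end{proposition}
\begin{proof}
Since $\mu_k\to\infty$, Proposition~\ref{lowering} gives words $g_j$ of lengths $T_j>0$ with
\begin{equation}
\label{blocks}
\norm{\Lambda^2g_j}\le e^{-jT_j},\qquad|g_j|_*\le T_j/j.
\end{equation}
Choose integers $n_j$ with $n_jT_j\ge j(1+T_{j+1})$. Starting from $t=0$, fill the positive half-line with $n_1$ copies of $g_1$, then $n_2$ copies of $g_2$, and so on. Fill the negative half-line in the same way, moving to the left.

Fix $s$ and $j$. The copy that contains the time $s+t$ has length $o(t)$. So, as $t\to\infty$, all of $[s,s+t]$ except a set of measure $o(t)$ is covered by complete copies of words $g_i$ with $i\ge j$. The remaining intervals contribute a factor at most $e^{2R\,o(t)}$ to $\norm{\Lambda^2U(s+t,s)}$. Hence
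\[
\limsup_{t\to\infty}\frac1t\log\norm{\Lambda^2U(s+t,s)}\le-j.
\]
The active times have upper density at most $1/j$. The same argument applies to $[s-t,s]$, and $j$ is arbitrary.
\end{proof}

Propositions~\ref{general-reversal}, \ref{concatenation} and~\ref{consequences} now give the main result.

\begin{theorem}
\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be any bounded Lipschitz domain. There are bounded measurable coefficients $a$ and $a_0$, with $\delta(n)I\le a\le2I$, for which (E)+(BC) collapses. In particular:
\begin{description}
\item{\em(i)} Every solution $u$ satisfies $e^{\lambda t}\norm{u(t)-\ip{u}{\psi}\varphi(t)}\to0$ as $t\to\infty$, for every $\lambda\in\R$.
\item{\em(ii)} The global solutions that grow at most exponentially as $t\to-\infty$ form the one-dimensional space $\R\varphi$.
\end{description}
Moreover, $a=I$ and $a_0=0$ outside a set of times of density zero.
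\end{theorem}

Words are injective, so no nonzero solution of these equations vanishes in finite time.

\begin{theorem}
\label{cube}
Let $\Omega=(0,\pi)^n$, and consider $u_t=\Delta u+a_0(t,x)u$ with (BC).
\begin{description}
\item{\em(i)} The problem collapses for some bounded real $a_0$ if and only if $n\ge3$.
\item{\em(ii)} Fix a bounded complex neighborhood $\mathcal O$ of $\overline\Omega$. The problem collapses for some real $a_0$ such that the functions $a_0(t,\cdot)$ are holomorphic and uniformly bounded in $\mathcal O$ if and only if $n\ge4$.
\end{description}
\end{theorem}
\begin{proof}
Existence follows from Propositions~\ref{cube-reversal} and~\ref{concatenation}. In (ii) we take for $\V$ the real functions that have a bounded holomorphic extension to $\mathcal O$. Nonexistence in lower dimensions is shown in the Appendix.
\end{proof}

Let $\Bb$ be the closed ball of radius $R$ in $L^\infty(\R\times\Omega)$, with the weak$^*$ topology and the flow of time translations, as in~\cite{JM}. Write $U_b$ for the solution operator when $a=I$ and $a_0=b\in\Bb$. A stationary random potential is an invariant probability measure $\Pp$ on $\Bb$. These measures form a compact metrizable convex set. If $\Pp$ is ergodic, its Lyapunov exponents are the almost sure limits $\lambda_j=\lim t^{-1}\log s_j(U_b(t,0))$. By comparison, $\lambda_1\ge-\mu_1-R$.

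\begin{theorem}
\label{generic}
Let $\Omega=(0,\pi)^n$ with $n\ge3$, and let $R$ be large. The ergodic measures with $\lambda_2=-\infty$ form a dense $G_\delta$ set among the invariant probability measures on $\Bb$.
\end{theorem}
\begin{proof}
Suppose that $b_j\to b$ in $\Bb$ and $f_j\to f$ weakly in $H$. By the Aubin--Lions lemma the corresponding solutions converge in $L^2((0,t)\times\Omega)$ to the solution with data $b$ and $f$. Their values at time $t>0$ are bounded in $H^1_0(\Omega)$, so they converge in $H$. It follows that $b\mapsto U_b(t,0)$ is norm continuous. Hence
\[
\mathcal L(\Pp)=\inf_{t>0}\frac1t\int\log\norm{\Lambda^2U_b(t,0)}\,d\Pp(b)
\]
is upper semicontinuous. By subadditivity the infimum is the limit as $t\to\infty$. So $\mathcal L$ is affine, and by Kingman's theorem it equals $\lambda_1+\lambda_2$ for ergodic $\Pp$.

Repeat the word $g_j$ of \eqref{blocks} periodically, and let $\Pp_j$ be the invariant measure on the resulting orbit. Then $\mathcal L(\Pp_j)\le-j$. Since $\mathcal L\le2R$, the measures $(1-j^{-1/2})\Pp+j^{-1/2}\Pp_j$ show that each open set $\{\mathcal L<-N\}$ is dense.

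The ergodic measures are the extreme points, so they form a $G_\delta$ set. They are also dense. Indeed, $\Bb$ is closed under cutting and pasting in time, and its topology is generated by test functions of compact support. A convex combination of ergodic measures is therefore approximated by periodic orbits, obtained by joining long pieces of typical trajectories. Baire's theorem completes the proof.
\end{proof}

Our examples are not periodic in time, and we do not obtain \eqref{collapse} uniformly in $s$. For periodic coefficients with fixed bounds, Proposition~\ref{lowering} shows only that the second Floquet exponent can be made arbitrarily negative. We also leave open whether a bounded potential alone can cause collapse in every domain of dimension $n\ge3$. By Proposition~A below, this would require the gaps between the Dirichlet eigenvalues to be bounded.

\section*{Appendix: Low dimensions and smooth boundaries}
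The following cone argument is classical; see~\cite{MPS}.

\begin{PA}
Let $a=I$ and $|a_0|\le R$. If $\mu_{k+1}-\mu_k>2R$ for some $k\ge2$, then (E)+(BC) does not collapse.
\end{PA}
\begin{proof}
Let $P$ project onto the first $k$ eigenfunctions. Put $J=2P-1$ and $\gamma=(\mu_k+\mu_{k+1})/2$. Every solution satisfies
\begin{equation*}
\frac12\frac d{dt}\ip{Ju}{u}+\gamma\ip{Ju}{u}=\ip{|\Delta+\gamma|u}{u}+\ip{Ju}{a_0u}\ge0.
\tag{$*$}
\end{equation*}
If $u(s)$ is in the range of $P$, then $\norm{u(t)}^2\ge\ip{Ju(t)}{u(t)}\ge e^{-2\gamma(t-s)}\norm{u(s)}^2$. Hence $s_2(U(t,s))\ge e^{-\gamma(t-s)}$.
\end{proof}

The squares and the sums of two squares have density zero. So the eigenvalue gaps of the cube are unbounded for $n\le2$, and the proof of Theorem~\ref{cube}(i) is complete.

Now let $n=3$, and let $a_0(t,\cdot)$ be bounded in $H^2(\Omega)$. Multiplying $u$ by a function of $t$, we may assume that $a_0(t,\cdot)$ has mean zero. We use the principle of spatial averaging of Mallet-Paret and Sell~\cite{MPS}: for all $\eps,\kappa>0$ there are arbitrarily large $\lambda$ such that the spectral projection $\Pi$ of $-\Delta$ for $(\lambda-\kappa,\lambda+\kappa]$ satisfies
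\[
\norm{\Pi v\Pi}\le\eps\norm v_{H^2}\quad\text{for all $v$ of mean zero}.
\]
Take $k$ with $\mu_k\le\lambda<\mu_{k+1}$, and put $u'=(1-\Pi)u$. The eigenvalues are integers with gaps at most $8$. Hence
\begin{align*}
\ip{|\Delta+\gamma|u}{u}&\ge\tfrac14\norm u^2+\tfrac12(\kappa-8)\norm{u'}^2,\\
|\ip{Ju}{a_0u}|&\le\eps\norm{a_0(t,\cdot)}_{H^2}\norm u^2+2\norm{a_0}_\infty\norm u\,\norm{u'}.
\end{align*}
For small $\eps$ and large $\kappa$ the inequality $(*)$ holds again. This completes the proof of Theorem~\ref{cube}(ii).

Finally, the corners of the cube play no role. Replace it by the flat manifold $(0,\pi)\times(\R/2\pi\mathbb Z)^{n-1}$, $n\ge3$. Lemmas~\ref{irreducible} and~\ref{crossing} and Proposition~\ref{wells} hold there with the same proofs. So does Proposition~\ref{cube-reversal}, since the branches $\lambda_p$ and $\lambda_q$ are still eigenvalues. This manifold is diffeomorphic to a tubular neighborhood $\Omega$ of an $(n-1)$-torus smoothly embedded in $\R^n$. Transporting the equation, we obtain a collapsing problem
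\[
u_t=\sum_{i,j}a_{ij}(x)D_{ij}u+\sum_ia_i(x)D_iu+a_0(t,x)u
\]
on a smooth bounded domain, with smooth $a_{ij}$, $a_i$ and bounded $a_0$. It satisfies all the hypotheses of~\cite{JM}. The one-dimensional space found there then contains every global solution of at most exponential growth.

\begin{thebibliography}{99}

\bibitem{BNR} H. Berestycki, G. Nadin and L. Rossi, Generalized principal eigenvalues for parabolic operators in bounded domains, arXiv:2502.16522.

\bibitem{BC} M. Bessa and M. Carvalho, On the spectrum of infinite dimensional random products of compact operators, {\em Stoch. Dyn.} \textbf{8} (2008), 593--611.

\bibitem{BM} J. Bochi and I. D. Morris, Continuity properties of the lower spectral radius, {\em Proc. London Math. Soc.} \textbf{110} (2015), 477--509.

\bibitem{BV} J. Bochi and M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, {\em Ann. of Math.} \textbf{161} (2005), 1423--1485.

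\bibitem{BGRS} U. Boscain, J.-P. Gauthier, F. Rossi and M. Sigalotti, Approximate controllability, exact controllability, and conical eigenvalue intersections for quantum mechanical systems, {\em Comm. Math. Phys.} \textbf{333} (2015), 1225--1239.

\bibitem{CLM} S.-N. Chow, K. Lu and J. Mallet-Paret, Floquet bundles for scalar parabolic equations, {\em Arch. Rational Mech. Anal.} \textbf{129} (1995), 245--304.

\bibitem{EZK} A. Eden, S. Zelik and V. Kalantarov, Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors, {\em Russian Math. Surveys} \textbf{68} (2013), 199--226.

\bibitem{GQ} C. Gonz\'alez-Tokman and A. Quas, Stability and collapse of the Lyapunov spectrum for Perron--Frobenius operator cocycles, {\em J. Eur. Math. Soc.} \textbf{23} (2021), 3419--3457.

\bibitem{HL} G. Herzberg and H. C. Longuet-Higgins, Intersection of potential energy surfaces in polyatomic molecules, {\em Discuss. Faraday Soc.} \textbf{35} (1963), 77--82.

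\bibitem{Hu} J. H\'uska, Exponential separation and principal Floquet bundles for linear parabolic equations on general bounded domains: nondivergence case, {\em Trans. Amer. Math. Soc.} \textbf{360} (2008), 4639--4679.

\bibitem{HP} J. H\'uska and P. Pol\'a\v cik, The principal Floquet bundle and exponential separation for linear parabolic equations, {\em J. Dynam. Differential Equations} \textbf{16} (2004), 347--375.

\bibitem{HPS} J. H\'uska, P. Pol\'a\v cik and M. V. Safonov, Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{24} (2007), 711--739.

\bibitem{Ka} T. Kato, ``Perturbation Theory for Linear Operators,'' 2nd ed., Springer, Berlin, 1976.

\bibitem{KZ} A. Kostianko and S. Zelik, Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions, {\em Commun. Pure Appl. Anal.} \textbf{17} (2018), 285--317.

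\bibitem{MPS} J. Mallet-Paret and G. R. Sell, Inertial manifolds for reaction diffusion equations in higher space dimensions, {\em J. Amer. Math. Soc.} \textbf{1} (1988), 805--866.

\bibitem{MPSS} J. Mallet-Paret, G. R. Sell and Z. Shao, Obstructions to the existence of normally hyperbolic inertial manifolds, {\em Indiana Univ. Math. J.} \textbf{42} (1993), 1027--1055.

\bibitem{Me} V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, {\em Math. USSR-Sb.} \textbf{72} (1992), 343--361.

\bibitem{JM} J. Mierczy\'nski, Globally positive solutions of linear parabolic partial differential equations of second order with Dirichlet boundary conditions, {\em J. Math. Anal. Appl.} \textbf{226} (1998), 326--347.

\bibitem{MS} J. Mierczy\'nski and W. Shen, ``Spectral Theory for Random and Nonautonomous Parabolic Equations and Applications,'' CRC Press, Boca Raton, 2008.

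\bibitem{Mi} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, {\em Arch. Rational Mech. Anal.} \textbf{54} (1974), 105--117.

\bibitem{PT} P. Pol\'a\v cik and I. Tere\v s\v c\'ak, Exponential separation and invariant bundles for maps in ordered Banach spaces with applications to parabolic equations, {\em J. Dynam. Differential Equations} \textbf{5} (1993), 279--303.

\bibitem{Ro} K. Rowan, Superexponential dissipation enhancement on $\mathbb T^d$, preprint, 2025.

\bibitem{Tu} D. Turaev, Exponential energy growth due to slow parameter oscillations in quantum mechanical systems, {\em Phys. Rev. E} \textbf{93} (2016), 050203.

\end{thebibliography}
\end{document}
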